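\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{On the minimal ramification problem for $\ell$-groups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell$ be an odd prime and $G$ a finite $\ell$-group of rank $d$ and class $c$. We prove that $G$ is the Galois group of a tame extension of $\Q$ with exactly $d$ ramified primes whenever $|G'|\le \ell^{d}/(\ell^2d)^5$. The same holds if every lower central factor after the first has rank at most $d-O(c\log d)$. This solves the minimal ramification problem for almost all non-semiabelian groups of order $\ell^n$, and for the Sylow $\ell$-subgroups of $G_2(\ell^a)$, $F_4(\ell^a)$ and $E_8(\ell^a)$ when $\ell\ge5$ and $a$ is large. For arbitrary nonabelian $G$ we show that $O(d+d\log c/\log d)$ ramified primes suffice.
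\end{abstract}

\maketitle

\section*{Introduction}

Let $\ell$ be a prime, and consider a tamely ramified Galois extension of $\Q$ whose group $G$ is a finite $\ell$-group. Each ramified prime determines a conjugacy class of cyclic inertia groups. These groups generate $G$ by Minkowski's theorem, and by Burnside's basis theorem one group from each class is enough. Write $\ram^t(G)$ for the least number of finite primes ramified in a tame $G$-extension of $\Q$, and $\rank(G)$ for the least number of generators of $G$. Then $\ram^t(G)\ge\rank(G)$. The \emph{minimal ramification problem} asks whether equality always holds; compare the conjecture of Boston and Markin \cite{BM}.

For odd $\ell$ and $|G|=\ell^n$, the method of Scholz and Reichardt gives $\ram^t(G)\le n$ (Serre \cite{Se}). Let $G$ have rank $d$ and class $c$, and let $r_j$ be the rank of its $j$th lower central factor. Plans \cite{Pl} proved that
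\[
\ram^t(G)\le d+(r_2+\dots+r_{c-1}),
\]
which settles class $2$. Markin and Ullom \cite{MU} extended this bound to other number fields, and Nomura \cite{No} settled the groups of order dividing $3^5$. Kisilevsky and Sonn \cite{KS} proved equality, for every $\ell$, for the groups obtained from cyclic ones by direct products, wreath products and rank-preserving quotients. Neftin \cite{Ne} identified these as the semiabelian $\ell$-groups, and the result was extended to nilpotent semiabelian groups in \cite{KNS}. (Equality for all nilpotent groups of odd order is asserted in \cite{CV}, but the later papers treat the question as open.)

Here we show that for odd $\ell$ the sum of the two terms in Plans' bound can be replaced by their maximum, up to a logarithmic error in the second term. In particular $\ram^t(G)=\rank(G)$ as soon as $G'$ is a little smaller than $G/\Phi(G)$, whatever the class or derived length. The groups of order $\ell^n$ that remain number at most $\ell^{(1/16+o(1))n^3}$, while the non-semiabelian ones number at least $\ell^{(2/27+o(1))n^3}$. We also prove a bound for all $\ell$-groups of odd order, which is within a constant factor of $d$ when $c$ is at most a fixed power of $d$. We do not solve the problem in full; see Remark~\ref{rem:open}.

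The proof expresses Frobenius elements as words in generators of inertia, as in Koch \cite{Ko}. Chebotarev's theorem lets us prescribe these words up to terms in which some prime occurs twice. This is an arithmetic form of Milnor's link homotopy \cite{Mi}; see Morishita \cite{Mo} for the analogy. We then prescribe the remaining terms at random on a large grid of primes, and show that at some point of the grid they cancel the uncontrolled ones. Overcoming uncontrolled terms by starting with more primes than are needed is an idea of Shafarevich (see \cite[\S9.6]{NSW}), and grids of primes are central in the work of Smith \cite{Sm}.

\section*{Minimal ramification beyond semiabelian groups}

From now on $\ell$ is odd. We write $[a,b]=a^{-1}b^{-1}ab$, and longer commutators are left-normed. Let $\gamma_j=\gamma_j(G)$ be the lower central series of $G$. The spaces $L_j=\gamma_j/\gamma_j^\ell\gamma_{j+1}$ form a graded Lie algebra $L=L(G)$ over $\F_\ell$, generated by $L_1=G/\Phi(G)$, and $r_j=\dim L_j$. Our main result is the following.

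\begin{theorem}\label{thm:exact}
Let $G$ be an $\ell$-group of rank $d$ and class $c\ge3$, and put $h=1+\lceil\log_\ell d\rceil$. Suppose that one of the following holds:
\begin{enumerate}
\item[a)] $r_2+\dots+r_{c-1}\le d-5h$;
\item[b)] $r_j<d-ch$ for $2\le j\le c-1$.
\end{enumerate}
Then $G$ is the Galois group of a tame extension of $\Q$ with exactly $d$ ramified primes.
\end{theorem}

Class at most $2$ is covered by \cite{Pl}. Applying part a) to $G$, or to the product of $G$ with an elementary abelian group, we obtain:

\begin{corollary}
Let $G$ be a nontrivial $\ell$-group of rank $d$. If $|G'|\le\ell^d/(\ell^2d)^5$, then $\ram^t(G)=d$. In all cases, with $E=r_2+\dots+r_{c-1}$,
\[
\ram^t(G)\le\max\{d,\ E+O(\log(E+2))\}.
\]
\end{corollary}

The same method gives a bound that needs no hypothesis on the $r_j$.

\begin{theorem}\label{thm:bound}
Every $\ell$-group $G$ of rank $d$ and class $c\ge2$ satisfies
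\[
\ram^t(G)\le d+4d\left\lceil\frac{\log(c/2)}{\log(d+1)}\right\rceil .
\]
\end{theorem}

We begin with two lifting lemmas. Fix $c$ and a power $N>1$ of $\ell$. Until the end of the proof of Theorem~\ref{thm:bound}, the groups to be realized have class at most $c$ and exponent dividing $N$. Let $G_\Q$ be the absolute Galois group of $\Q$, and let $D_p$ denote a decomposition group at $p$.

Suppose $p\equiv1\pmod N$. Choose a generator $\tau$ of tame inertia and a Frobenius lift $\varphi$ in $D_p$. The only tame relation is $\varphi\tau\varphi^{-1}=\tau^p$. So the homomorphisms from $D_p$ to one of our groups correspond to the commuting pairs $(a,b)$ of images of $(\tau,\varphi)$. A homomorphism on $G_\Q$ has \emph{type $(a,b)$ at $p$} if it sends $(\tau,\varphi)$ to $(a,b)$ for some choice of $D_p,\tau,\varphi$. It then also has type $(a,ba^i)$ for all $i$. If it is surjective, it has every type conjugate to $(a,b)$.

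\begin{lemma}[{\cite[\S2.1]{Se}}]\label{lem:central}
Let $H\to\bar H$ be a surjection of $\ell$-groups with kernel of order $\ell$, and let $\bar\rho:G_\Q\to\bar H$ be a homomorphism. For every prime $p$ let $\varepsilon_p:D_p\to H$ lift $\bar\rho|_{D_p}$, and suppose that almost all $\varepsilon_p$ are unramified. Then $\bar\rho$ has a lift that agrees with $\varepsilon_p$ on inertia for every $p$.
\end{lemma}

The next lemma plays the role of the Splitting Lemma in \cite{KS}. We use Poitou--Tate duality \cite[\S8.6]{NSW} in two forms. Let $A$ be a finite $G_\Q$-module killed by $N$, and let $A^*=\Hom(A,\mu_N)$. First, the groups of locally trivial classes in $H^2(\Q,A)$ and in $H^1(\Q,A^*)$ are dual. Second, let $\Sigma$ be a finite set of places containing $\ell$, $\infty$ and those at which $A$ is ramified, and let $G_\Sigma$ be the Galois group of the maximal extension unramified outside $\Sigma$. Then the images of $H^1(G_\Sigma,A)$ and $H^1(G_\Sigma,A^*)$ are exact annihilators under the sum of the local pairings over $\Sigma$.

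\begin{lemma}\label{lem:one}
Let $a,b\in H$ commute, and suppose that the normal closure $A$ of $a$ is abelian. Let $\bar\rho:G_\Q\to H/A$ be a surjection unramified outside a finite set $\Sigma_0$ of primes $\equiv1\pmod N$. For $p\in\Sigma_0$ let $\varepsilon_p:D_p\to H$ lift $\bar\rho|_{D_p}$. Then there are a prime $q\equiv1\pmod N$ outside $\Sigma_0$ and a surjective lift $\rho:G_\Q\to H$ such that:
\begin{enumerate}
\item[1.] $\rho$ is unramified outside $\Sigma_0\cup\{q\}$;
\item[2.] $\rho|_{D_p}$ is conjugate to $\varepsilon_p$ for $p\in\Sigma_0$;
\item[3.] $\rho$ has type $(a,b')$ at $q$ for some $b'\in bA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_\Q$ act on $A$ through $\bar\rho$, and let $K$ be obtained by adjoining $\mu_N$ to the fixed field of $\ker\bar\rho$. As $\bar\rho$ is unramified at $\ell$, we have $\Gal(K/\Q)=H/A\times(\Z/N)^\times$. The central element $(1,-1)$ acts on $A^*$ as $-1$, and $|A|$ is odd, so $H^1(K/\Q,A^*)=0$. Therefore
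\begin{equation}\label{eq:inj}
H^1(\Q,A^*)\longrightarrow\Hom(G_K,A^*)\quad\text{is injective.}
\end{equation}
By Chebotarev's theorem $H^1(\Q,A^*)$ has no nonzero locally trivial class, so neither has $H^2(\Q,A)$. Since $\bar\rho$ lifts locally everywhere, it has a global lift $\rho_0$.

Let $\Sigma$ consist of $\Sigma_0$, $\ell$, $\infty$ and the primes ramified in $\rho_0$. Choose unramified local lifts $\varepsilon_v$ for $v\in\Sigma\setminus\Sigma_0$, and write $\varepsilon_v=c_v\rho_0$ with a local cocycle $c_v$ for each $v\in\Sigma$. Fix an isomorphism of abelian groups $\mu_N\cong\frac1N\Z/\Z$. On the finite group $X=H^1(G_\Sigma,A^*)$ define $\lambda(\psi)=\sum_{v\in\Sigma}\langle c_v,\psi\rangle_v$.

Take $\sigma_0\in G_\Q$ fixing $\mu_N$, with $\bar\rho(\sigma_0)=bA$. Since $\sigma_0$ fixes $a$, the value $\psi(\sigma_0)(a)$ depends only on the class of the cocycle $\psi$. For $\sigma\in G_K$ we have
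\[
\psi(\sigma\sigma_0)(a)=\psi(\sigma)(a)+\psi(\sigma_0)(a).
\]
The characters $\psi\mapsto\psi(\sigma)(a)$, $\sigma\in G_K$, form a subgroup of the dual of $X$. If they all kill $\psi$, then $\psi(G_K)$ is a submodule of $A^*$ killing $a$. It then kills all conjugates of $a$, so $\psi=0$ by \eqref{eq:inj}. Hence this subgroup is the whole dual. By Chebotarev's theorem there is therefore a prime $q\notin\Sigma$ with a Frobenius element $\varphi$ such that $\varphi$ agrees with $\sigma_0$ on $K$ and
\[
\psi(\varphi)(a)=-\lambda(\psi)\qquad(\psi\in X).
\]
In particular $q\equiv1\pmod N$.

Local duality provides a character $\chi:D_q\to\Z/N$, surjective on inertia, with $\langle\chi,\eta\rangle_q=\eta(\varphi)$ for all unramified $\eta\in H^1(\Q_q,\mu_N)$. Since $D_q$ fixes $a$, the map $c_q=a^{\chi}$ is a cocycle, and $\langle c_q,\psi\rangle_q=\psi(\varphi)(a)$. Thus the family $(c_v)_{v\in\Sigma\cup\{q\}}$ annihilates $X$, which is the group of classes in $H^1(G_{\Sigma\cup\{q\}},A^*)$ unramified at $q$. The unramified classes at $q$ for $A$ and for $A^*$ are exact annihilators. So some cocycle $z$ on $G_{\Sigma\cup\{q\}}$ has the class of $c_v$ at each $v\in\Sigma$, and differs from $c_q$ by an unramified class at $q$.

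Put $\rho=z\rho_0$ and choose $\tau$ with $\chi(\tau)=1$. Then 1--3 hold. The image of $\rho$ contains $a$ and maps onto $H/A$, so it is $H$.
\end{proof}

For a finite set $S$, let $F_S$ be the free group of class $c$ and exponent $N$ on letters $x_s$, $s\in S$. It is a finite $\ell$-group. A \emph{system} on $S$ is a family $y=(y_s)_{s\in S}$ of elements of $F_S$. Let $R(y)$ be the normal closure of the commutators $[x_s,y_s]$. We call $y$ \emph{realizable} if there are distinct primes $p_s\equiv1\pmod N$ and a homomorphism
\[
G_\Q\longrightarrow F_S/R(y)
\]
that is unramified outside the $p_s$ and has type $(x_s,y_s)$ at $p_s$. Such a homomorphism is surjective. Hence:
\begin{equation}\label{eq:use}
\parbox{0.85\textwidth}{if $y$ is realizable and $\theta:F_S\to G$ is a surjection with every $\theta(y_s)$ central, then $\ram^t(G)\le|S|$.}
\end{equation}

The empty system is realizable. A system on $S$ \emph{restricts} to a subset $S_1$: discard the $y_s$ with $s\notin S_1$, and put $x_s=1$ for those $s$. Restriction preserves realizability. We say that a system \emph{extends} its restrictions.

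\begin{proposition}\label{prop:extend}
Let $y$ be a realizable system on $S$, and let $Y$ be a system on a disjoint union $S\cup P$ that extends $y$. For $t\in P$ let $X_t$ be the normal closure of $x_t$ in $F=F_{S\cup P}$, and put $M=\prod_{t\in P}[X_t,X_t]$. Then there is a realizable system $z$ on $S\cup P$ with
\[
z_s\in Y_sM\quad(s\in S),\qquad z_t\in Y_tM[X_t,F]\quad(t\in P).
\]
\end{proposition}

\begin{proof}
Suppose first that $P=\{t\}$. Apply Lemma~\ref{lem:one} with $H=F/R(Y)M$, $a=x_t$ and $b=Y_t$. Here $H/A=F_S/R(y)$, and the pairs $(x_s,Y_s)$ provide the local lifts. We obtain a surjection onto $H$ of type $(x_s,Y_s)$ at $p_s$, and of type $(x_t,Y_tx)$ at a new prime, with $x\in X_t$. After multiplying $x$ by a power of $x_t$ we may assume $x\in[X_t,F]$. Replace $Y_t$ by $Y_tx$. This does not change $R(Y)M$.

Choose normal subgroups $M=M_0\supset M_1\supset\dots\supset1$ of $F$ with factors of order $\ell$. Suppose we have a homomorphism to $F/R(Y)M_i$ of types $(x_s,Y_s)$, $s\in S\cup\{t\}$, unramified elsewhere. By Lemma~\ref{lem:central} it lifts to $F/R(Y)M_{i+1}$ with no new ramified primes and with types $(x_s,Y_sm_s)$, where $m_s\in M_i$. The $m_s$ are central modulo $M_{i+1}$, so replacing $Y_s$ by $Y_sm_s$ does not change $R(Y)M_{i+1}$. At the end of the chain we have the required system.

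In general choose $t\in P$, and let $\bar Y$ be the restriction of $Y$ to $S_1=S\cup P\setminus\{t\}$. By induction there is a realizable system $(\bar Y_se_s)_{s\in S_1}$ with factors $e_s$ of the permitted kind. Apply the first case to its extension consisting of $Y_t$ and the $Y_se_s$.
\end{proof}

The factors in $M$ and $[X_t,F]$ are beyond our control. The next proposition cancels their images in a given group, provided that the generators have enough redundancy.

Let $S$ and $T\ne\emptyset$ be disjoint, and let $\theta:F_{S\cup T}\to G$ be a surjection. Put $g_t=\theta(x_t)$ for $t\in T$, and let $C$ be the normal closure of the $g_t$. Define
\[
C_1=[C,G],\qquad C_j=\gamma_j(C)\quad(j\ge2).
\]
For $U\subseteq T$ we define a subgroup $E_U$ of $F_{S\cup U}'$. Put $E_\emptyset=1$. Let $E_{\{t\}}$ be generated by the $[x_t,w]$ with $w\in F_S$. If $|U|=j\ge2$, let $E_U$ be generated by the commutators
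\[
[x_{t_1}^{w_1},\dots,x_{t_j}^{w_j}],\qquad U=\{t_1,\dots,t_j\},\quad w_i\in F_S.
\]
Then $\theta(E_U)\subseteq C_{|U|}$ for $U\neq\emptyset$. Every element of $E_U$ becomes trivial when one of the letters $x_t$, $t\in U$, is set equal to $1$.

Call $\theta$ \emph{$m$-redundant} if, for every $t\in T$ and $1\le j\le m$, the group $C_j/C_{j+1}$ is generated by the $\theta(E_U)$ with $|U|=j$ and $t\notin U$.

\begin{proposition}\label{prop:cancel}
Let $\theta$ be $m$-redundant, and let $Y$ be a system on $S\cup T$ extending a realizable system on $S$. Then there is a realizable system $y'$ on $S\cup T$ such that, for all $s\in S\cup T$,
\[
y'_s\equiv Y_s\pmod{F_{S\cup T}'},\qquad\theta(y'_s)\equiv\theta(Y_s)\pmod{C_{m+1}}.
\]
\end{proposition}

\begin{proof}
We may assume $C_{m+1}=1$. Let $k=|T|$, let $n$ be large, and put $[n]=\{1,\dots,n\}$. Implied constants will not depend on $n$. Set
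\[
P=T\times[n],\qquad\Omega=[n]^T,\qquad F=F_{S\cup P}.
\]
For $\omega\in\Omega$ let $\pi_\omega:F\to F_{S\cup T}$ fix $F_S$, send $x_{(t,\omega_t)}$ to $x_t$, and kill the other letters. A system $z$ on $S\cup P$ gives a system $z^\omega$ on $S\cup T$, with entries $\pi_\omega(z_s)$ and $\pi_\omega(z_{(t,\omega_t)})$. This is a restriction of $z$, so it is realizable if $z$ is.

Inside $G^{S\cup T}$ consider the subgroups $\Gamma_r=C_r^S\times C_{r-1}^T$ for $r\ge1$, where $C_0$ means $C_1$. The quotients $\Gamma_r/\Gamma_{r+1}$ are abelian, and $\Gamma_{m+2}=1$. For $U\subseteq T$ with $|U|=r$ put
\[
\Delta_U=\prod_{s\in S}\theta(E_U)\times\prod_{t\in U}\theta(E_{U\setminus\{t\}})\subseteq\Gamma_r,
\]
with trivial coordinates in $T\setminus U$. By redundancy, the $\Delta_U$ with $|U|=r$ generate $\Gamma_r/\Gamma_{r+1}$.

\smallskip
\emph{Step 1: the terms we control.} Let functions $u_U:[n]^U\to\Delta_U$ be given for $1\le|U|\le m+1$. Fix an order of the sets $U$ of each size, and put
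\[
u^{(r)}(\omega)=\prod_{|U|=r}u_U(\omega|_U),\qquad u=u^{(m+1)}\cdots u^{(1)}.
\]
We claim that there is a system $Z$ on $S\cup P$, with the same restriction to $S$ as $Y$, such that for all $\omega$
\begin{equation}\label{eq:Z}
Z^\omega\equiv Y\pmod{F_{S\cup T}'},\qquad\theta(Z^\omega)=\theta(Y)u(\omega).
\end{equation}

Start with the system whose entries at $s$ and $(t,i)$ are obtained from $Y_s$ and $Y_t$ by the substitution $x_v\mapsto\prod_{i'}x_{(v,i')}$, $v\in T$. It gives $Y$ for every $\omega$. For $e\in E_U$ and $\alpha\in[n]^U$, let $e^{(\alpha)}$ result from the substitution $x_v\mapsto x_{(v,\alpha_v)}$. Then $\pi_\omega(e^{(\alpha)})$ equals $e$ if $\omega|_U=\alpha$, and equals $1$ otherwise.

Now run through the sets $U$ in the order in which they occur in $u$, and through all $\alpha\in[n]^U$. Multiply the entry at $s\in S$ on the right by $e^{(\alpha)}$, where $e\in E_U$ lifts the $s$-coordinate of $u_U(\alpha)$. For $t\in U$, multiply the entry at $(t,\alpha_t)$ on the right by $e^{(\alpha)}$, where now $e\in E_{U\setminus\{t\}}$ lifts the $t$-coordinate. This gives \eqref{eq:Z}.

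Apply Proposition~\ref{prop:extend} to $Z$. We obtain a realizable system $z$ with $z^\omega\equiv Y$ modulo $F_{S\cup T}'$ and
\begin{equation}\label{eq:z}
\theta(z^\omega)=\theta(Y)\,u(\omega)\,\beta(\omega),
\end{equation}
where $\beta$ comes from the uncontrolled factors.

\smallskip
\emph{Step 2: there are few possibilities for $\beta$.} We claim that $\beta$ lies in a set $\cE$ of functions $\Omega\to\Gamma_1$ which does not depend on $u$, and which has at most $\exp O(n^{r-1})$ reductions modulo $\Gamma_{r+1}$ for each $r\ge1$.

A \emph{cylinder of codimension $i$} is a subset of $\Omega$ defined by fixing $i$ coordinates. Call a function $\Omega\to G$ \emph{basic of weight $j\ge1$} if it equals some element of $C_j$ on a cylinder of codimension at most $j-1$, and equals $1$ elsewhere. Let $\cB_j\subseteq G^\Omega$ be generated by the basic functions of weight at least $j$, and put $\cB=\cB_1$.

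The commutator of basic functions of weights $i$ and $j$ is basic of weight $i+j$. So $\cB_j/\cB_{j+1}$ is abelian, killed by $N$, and generated by $O(n^{j-1})$ elements. Since $\cB_{j+1}$ takes values in $C_{j+1}$, the elements of $\cB$ have at most $\exp O(n^{j-1})$ reductions modulo $C_{j+1}$.

Define $\Theta:F\to G^\Omega$ by $\Theta(w)(\omega)=\theta\pi_\omega(w)$. For $s\in S$ the function $\Theta(x_s)$ is constant. For $p=(t,i)$ the function $\Theta(x_p)$ equals $g_t$ on the cylinder $\Omega_p=\{\omega:\omega_t=i\}$, and $1$ elsewhere. Constants preserve basic functions under conjugation, and commutation with $\Theta(x_p)$ raises the weight by one. Hence the constants and $\Theta(F)$ normalize $\cB$.

The commutator of the constant function $g_t$ with the image of any letter is basic, of weight $1$ or $2$. Therefore $[g_t,\Theta(w)]\in\cB$ for all $w\in F$. On $\Omega_p$ this function agrees with $\Theta([x_p,w])$. Moreover
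\[
\Theta([x_p,[x_p,w]])=[\Theta(x_p),[g_t,\Theta(w)]]\in\cB,
\]
since both sides are trivial outside $\Omega_p$. The elements $[x_p,w]$ generate $[X_p,F]$, and the elements $[x_p,[x_p,w]]$ normally generate $[X_p,X_p]$. Thus $\Theta(M)\subseteq\cB$, and the image of any element of $M[X_p,F]$ agrees on $\Omega_p$ with an element of $\cB$.

So we may take for $\cE$ the set of $\beta$ whose $S$-coordinates lie in $\cB$, and whose $t$-coordinate agrees with an element of $\cB$ on each of the $n$ cylinders $\Omega_{(t,i)}$. An $S$-coordinate has $\exp O(n^{r-1})$ reductions modulo $C_{r+1}$. A $T$-coordinate has $\exp(n\cdot O(n^{r-2}))$ reductions modulo $C_r$ if $r\ge2$, and one if $r=1$. This proves the claim.

\smallskip
\emph{Step 3: the choice of $u$.} For $\beta\in\cE$ put
\[
W_r(\beta)=\{\omega:\ u^{(r)}(\omega)\cdots u^{(1)}(\omega)\beta(\omega)\in\Gamma_{r+1}\},\qquad W_0(\beta)=\Omega.
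\]
Let $\delta_0=1$ and $\delta_r=\delta_{r-1}/(2[\Gamma_r:\Gamma_{r+1}])$. We choose $u^{(1)},u^{(2)},\dots$ in turn so that $|W_r(\beta)|\ge\delta_rn^k$ for \emph{every} $\beta\in\cE$. If $r>k$, then $\Gamma_r=\Gamma_{r+1}$ and there is nothing to choose.

Otherwise take the $\binom krn^r$ values $u_U(\alpha)$ with $|U|=r$ to be independent and uniform in $\Delta_U$. For each $\omega$, the element $u^{(r)}(\omega)$ is then uniform in $\Gamma_r/\Gamma_{r+1}$. So $|W_r(\beta)|$ has expectation at least $2\delta_rn^k$. Changing one value changes $|W_r(\beta)|$ by at most $n^{k-r}$.

The bounded differences inequality \cite{McD} says that a function of $\nu$ independent variables, each of which can change it by at most $\kappa$, falls below its mean by $\xi$ with probability at most $\exp(-2\xi^2/\nu\kappa^2)$. Hence
\[
\Pr\bigl(|W_r(\beta)|<\delta_rn^k\bigr)\le\exp\Bigl(-2\delta_r^2n^r\Big/\tbinom kr\Bigr).
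\]
The set $W_r(\beta)$ depends only on $\beta$ modulo $\Gamma_{r+1}$, so by Step 2 there are only $\exp O(n^{r-1})$ events to avoid. For large $n$ they can all be avoided.

With this $u$, take $z$ and $\beta$ as in \eqref{eq:z}, and choose $\omega\in W_{m+1}(\beta)$. Then $u(\omega)\beta(\omega)=1$, and $y'=z^\omega$ is the required system.
\end{proof}

To prove Theorem~\ref{thm:exact} we must find this redundancy inside a \emph{minimal} generating set.

\begin{lemma}\label{lem:basis}
Under either hypothesis of Theorem~\ref{thm:exact}, $L_1$ has a basis $v_1,\dots,v_d$ with the following property. For every $t$ and every $j$ with $2\le j\le c-1$, the space $L_j$ is spanned by the brackets $[v_{i_1},\dots,v_{i_j}]$ whose indices are distinct and different from $t$.
\end{lemma}

\begin{proof}
Put $R=h$ in case a) and $R=0$ in case b). Call an integer $j\in[2,c-1]$ \emph{thin} if $j\ge3$ and $r_j\le R$, and \emph{thick} otherwise. Let $b\ge1$ be the number of thick $j$, and let $r$ be the largest $r_j$ among them. Let $e$ be the sum of the $r_j$ over thin $j$, and put
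\[
k=r+(b+2)h+1.
\]
Then $k+e+R\le d$. In case b) this holds because $b=c-2$ and $e=0$. In case a) it holds because the thick $r_j$ have sum at least $r+(b-2)h+1$.

For a nonzero linear form $\lambda$ on $L_j$, $j\ge2$, let $\lambda^\perp$ be the set of $v\in L_1$ with $\lambda([L_{j-1},v])=0$. This is a proper subspace. We first choose independent vectors $v_1,\dots,v_k$ such that:
\begin{enumerate}
\item[(i)] if $j$ is thick and $\lambda\ne0$ is a form on $L_j$, then at least $b+2$ of the $v_i$ lie outside $\lambda^\perp$;
\item[(ii)] if $\lambda\ne0$ is a form on $L_2$ and $v_i\notin\lambda^\perp$, then $\lambda([v_{i'},v_i])\ne0$ for at least $b+2$ indices $i'\le k$.
\end{enumerate}
Take the vectors uniformly at random. Up to scaling of $\lambda$ there are at most $(b+k)\ell^r/(\ell-1)\le d\ell^r$ conditions. If one fails, then all but at most $b+1$ of certain $k-1$ vectors lie in a proper subspace chosen independently of them. This has probability at most $d^{b+1}\ell^{b+2-k}$. So some condition fails with probability at most $(\ell d)^{b+2}\ell^{r-k}\le1/\ell$. The vectors are dependent with probability less than $\sum_{i\ge1}\ell^{-i}\le1/2$. A suitable choice therefore exists.

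Divide $\{k+1,\dots,k+e\}$ into consecutive intervals $I_j$ of lengths $r_j$, indexed by the thin $j$ in increasing order. Let $I'_j=I_j+R$. We choose $v_{k+1},\dots,v_d$ one at a time, completing a basis, so that
\begin{equation}\label{eq:thin}
\sum_{i\in I_j}[L_{j-1},v_i]=\sum_{i\in I'_j}[L_{j-1},v_i]=L_j\qquad(j\text{ thin}).
\end{equation}
It is enough that each new vector enlarge every unfinished sum in which it occurs. For one sum, this excludes a proper subspace of $L_1$. An index occurs in at most two sums, and linear independence excludes one more proper subspace. Since $\ell\ge3$, three proper subspaces cannot cover $L_1$.

Now fix $t$. If $t$ lies in no $I_j$, put $J_j=I_j$ for all thin $j$. If $t\in I_{j_0}$, put $J_j=I_j$ for $j<j_0$ and $J_j=I'_j$ for $j\ge j_0$. As $r_{j_0}\le R$, the sets $J_j$ avoid $t$, and they are pairwise disjoint.

Given a nonzero form $\lambda$ on $L_j$, choose an index $i$ with $v_i\notin\lambda^\perp$. If $j$ is thin, take $i\in J_j$, using \eqref{eq:thin}. If $j$ is thick, take an unused $i\le k$ different from $t$, using (i). Replace $\lambda$ by the nonzero form $\lambda([\,\cdot\,,v_i])$ on $L_{j-1}$ and repeat. On reaching $L_1$, use (ii) to choose the last index. At most $b+1$ indices $\le k$ are ever forbidden, so the process succeeds. It yields a bracket of the required kind on which the original $\lambda$ does not vanish.
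\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:exact}]
Let $N$ be the exponent of $G$, and take $S=\emptyset$ and $T=\{1,\dots,d\}$. Let $\theta:F_T\to G$ send $x_t$ to a lift of the vector $v_t$ of Lemma~\ref{lem:basis}. Then $C=G$ and $C_1=C_2$, so the lemma says that $\theta$ is $(c-1)$-redundant. Apply Proposition~\ref{prop:cancel} with all $Y_t=1$. It gives a realizable system $y'$ on $T$ with every $\theta(y'_t)$ in $\gamma_c(G)$, which is central. By \eqref{eq:use}, $\ram^t(G)\le d$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:bound}]
Again let $N$ be the exponent of $G$. For $j\ge2$, a \emph{$j$-approximation on $S$} consists of a realizable system $y$ on $S$ and a surjection $\theta:F_S\to G$ such that:
\begin{itemize}
\item $\theta(y_s)\in\gamma_j(G)$ for all $s\in S$;
\item after $d$ of the $y_s$ are removed, the others are linearly independent modulo $\Phi(F_S)$.
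\end{itemize}
Proposition~\ref{prop:extend}, applied to the system $(1,\dots,1)$ on $d$ letters, gives a $2$-approximation with $|S|=d$. We will pass from a $j$-approximation to a $j(d+1)$-approximation by adding $4d$ letters. The theorem then follows from \eqref{eq:use}, which applies once $j\ge c$.

We need $4d$ vectors in $\F_\ell^d$ any $3d$ of which span. This is an instance of the Gilbert--Varshamov argument. Put $\zeta=1/(3(\ell-1))$ and choose the vectors at random. By Markov's inequality, the probability that some nonzero form vanishes on $3d$ of them is at most
\[
\ell^d\zeta^{-d}\Bigl(\frac{1+(\ell-1)\zeta}{\ell}\Bigr)^{4d}=\Bigl(\frac{256(\ell-1)}{27\ell^3}\Bigr)^d<1.
\]
Index the vectors by a set $T=\{1,\dots,4d\}$ disjoint from $S$. We may assume that the first $d$ form the standard basis. Represent the $t$th vector by a word $w_t$ in $x_1,\dots,x_d$, with $w_t=x_t$ for $t\le d$.

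Let $s_1,\dots,s_d$ be the removed indices and $S_0$ the rest of $S$. The $y_s$ with $s\in S_0$ belong to a free generating set of $F_S$. Redefine $\theta$ to be trivial on them, keeping its values on the other members of that set. This does not change $\theta$ modulo $\gamma_j(G)\subseteq\Phi(G)$, so we still have a $j$-approximation. Put $b_i=\theta(y_{s_i})$, and extend $\theta$ to $F_{S\cup T}$ by $\theta(x_t)=g_t=w_t(b_1,\dots,b_d)$.

Any $3d$ of the $g_t$ generate $\langle b_1,\dots,b_d\rangle$, whose normal closure is $C\subseteq\gamma_j(G)$. So the $\theta(F_S)$-conjugates of any $3d$ of them generate $C/C'$. This makes $\theta$ $d$-redundant. Indeed, $C_1/C_2$ is generated by the $[g_v,\theta(w)]$ with $v\ne t$ and $w\in F_S$. For $2\le i\le d$, an $i$-fold commutator of elements of $C$ is multilinear modulo $C_{i+1}$. We expand its entries one after another, each time avoiding $t$ and the indices already used.

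Define an extension $Y$ of $y$ by
\[
Y_s=y_s\ \ (s\in S_0),\qquad Y_{s_i}=y_{s_i}x_i^{-1}\ \ (1\le i\le d),\qquad Y_t=x_tw_t^{-1}\ \ (t\in T).
\]
All of these lie in $\ker\theta$. Apart from $Y_1=\dots=Y_d=1$, they are linearly independent modulo $\Phi(F_{S\cup T})$. Proposition~\ref{prop:cancel} gives a realizable $y'$ with the same independence property and with
\[
\theta(y'_s)\in\gamma_{d+1}(C)\subseteq\gamma_{j(d+1)}(G).
\]
This is the required approximation.
\end{proof}

We now measure how many groups Theorem~\ref{thm:exact} covers. Su and Xia \cite{SX} have shown that almost all groups of order $\ell^n$ have class $2$, so the earlier results already apply to a set of density one. The relevant test is therefore among the groups that are not semiabelian. The following estimate comes from Sims' method of enumeration \cite{Si}, \cite[Chapter 5]{BNV}. We include a proof because we need the dependence on the rank.

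\begin{proposition}\label{prop:count}
The number of groups of order $\ell^n$ and rank at most $n/2+O(\log n)$ is at most $\ell^{n^3/16+O(n^{8/3})}$.
\end{proposition}

\begin{proof}
Let $G$ be such a group, of rank $d$. Put $w=r_2$, $|G'|=\ell^{w+u}$ and $k=\lceil n^{2/3}\rceil$. Among the subspaces of $L_1$ of dimension at most $2k$, let $U$ maximize $a=\dim[U,U]$.

Consider chains $U\subseteq U_0\subset\dots\subset U_m\subseteq L_1$ with $\dim U_0/U\le1$, $\dim U_i/U_{i-1}=1$ and $[U_i,U_i]\ne[U_{i-1},U_{i-1}]$. Take one with $m$ maximal, and with $U_0=U$ if $m=0$. Clearly $m\le\min(d,w-a)$, and maximality gives $[U_m,L_1]\subseteq[U_m,U_m]$.

We claim that $[U_m,U_m]=L_2$. If not, choose $x,y\in L_1$ with $[x,y]\notin[U_m,U_m]$. If $m=0$, then $U+\langle x\rangle\subset U+\langle x,y\rangle$ is a longer chain. If $U_m=U_{m-1}+\langle v\rangle$, then one of the vectors $v'=v\pm x$ satisfies $[U_{m-1},v']\not\subseteq[U_{m-1},U_{m-1}]$. Replacing $v$ by $v'$ and then adjoining $y$ gives a longer chain. This proves the claim.

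Let $Q$ be a quotient of $G$ by a normal subgroup contained in $\gamma_2^\ell\gamma_3$, with $|Q'|=\ell^{w+i}$. We show that
\begin{equation}\label{eq:H2}
\dim H^2(Q,\F_\ell)\le d^2/2+m(w+i)-m^2/2+O(nk).
\end{equation}
Write $Q=\mathcal F/\mathcal R$ with $\mathcal F$ free pro-$\ell$ of rank $d$. Put $Q^*=\mathcal F/\mathcal R^\ell[\mathcal R,\mathcal F]$ and $L^*=L(Q^*)$. The left side of \eqref{eq:H2} is the rank of the central elementary abelian group $\ker(Q^*\to Q)$. Filtering this group by the lower central series of $Q^*$ bounds its rank by $\dim L^*$. Also $\dim L_1^*+\dim L_2^*\le d(d+1)/2$.

The kernel of $L^*\to L(Q)$ is central, so the bracket of $L^*$ factors through $L(Q)$. Suppose that $z\in L_j(Q)$, $j\ge2$, lies in the subalgebra generated by a subspace $V\subseteq L_1$. The Jacobi identity then gives $[z,L_1]\subseteq[L_j(Q),V]$ in $L^*$. By induction $L^*_{j+1}=[L_j(Q),U_m]$ for all $j\ge2$.

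For $j=2$ there is a further saving. Take a basis of $L_2$ containing elements $z_\nu\in[U_\nu,U_\nu]\setminus[U_{\nu-1},U_{\nu-1}]$ for $1\le\nu\le m$. Take a basis of $U_m$ consisting of a basis of $U_0$ and elements $v_\nu\in U_\nu\setminus U_{\nu-1}$. For $\nu<\mu$ we have $[z_\nu,v_\mu]\in[L_2,U_{\mu-1}]$, so these brackets are not needed to span $L_3^*$. Hence
\[
\sum_{j\ge3}\dim L_j^*\le(m+2k+1)(w+i)-\tbinom m2,
\]
and \eqref{eq:H2} follows.

Fix $d,w,u,a,m$; there are $n^{O(1)}$ choices. To count the bracket maps $L_1\times L_1\to L_2$, divide a basis of $L_1$ into $O(n^{1/3})$ blocks of size at most $k$. The brackets coming from any two blocks lie in a subspace of dimension $a$, for which there are at most $\ell^{n^2}$ choices. So there are at most $\ell^{d^2a/2+O(n^{8/3})}$ bracket maps. For each of them, the abelianization and $d$ power relations leave $\ell^{O(n^2)}$ possibilities for $G/\gamma_2^\ell\gamma_3$. From this quotient $G$ is obtained by $u$ central extensions with kernel of order $\ell$. By \eqref{eq:H2}, the logarithm to base $\ell$ of the number of groups is at most
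\[
\tfrac12d^2(w-m)+u\bigl(\tfrac12d^2+mw-\tfrac12m^2\bigr)+\tfrac12mu^2+O(n^{8/3}).
\]
Put $f=w-m+u$, so that $u\le f\le n-d-m$. The main term equals $\frac12d^2f+mu(f+\frac m2-\frac u2)$, which increases with $u$ for $u\le f$. It is therefore at most
\[
\tfrac12f\bigl(d^2+m(f+m)\bigr)\le\tfrac12(n-d-m)\bigl(d^2+m(n-d)\bigr).
\]
Finally,
\[
d^2+m(n-d)=\tfrac n2(d+m)+(d-m)(d-\tfrac n2)\le\tfrac n2(d+m)+O(n\log n),
\]
and $(n-d-m)(d+m)\le n^2/4$.
\end{proof}

\begin{corollary}
At most $\ell^{n^3/16+O(n^{8/3})}$ groups $G$ of order $\ell^n$ have $\ram^t(G)\ne\rank(G)$. Among the non-semiabelian groups of order $\ell^n$, their proportion is at most $\ell^{-(5/432+o(1))n^3}$.
\end{corollary}

\begin{proof}
Since $r_2+\dots+r_{c-1}\le n-d$, an exception has $d\le n/2+O(\log n)$ by Theorem~\ref{thm:exact} a). So Proposition~\ref{prop:count} applies. Dentzer \cite{De} gives a non-semiabelian group $G_0$ of order $\ell^5$. Quotients of semiabelian groups are semiabelian, so no group $G_0\times H$ is semiabelian. By the Krull--Schmidt theorem, different groups $H$ give different products. By Higman \cite{Hi} there are at least $\ell^{2n^3/27-O(n^2)}$ groups $H$ of order $\ell^{n-5}$, and $2/27-1/16=5/432$.
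\end{proof}

\begin{example}
The family in \cite{KS} contains the Sylow subgroups of the classical groups in cross characteristic. Theorem~\ref{thm:exact} applies in the defining characteristic. Let $\ell\ge5$, and let $G$ be a Sylow $\ell$-subgroup of a Chevalley group of Lie rank $n$ over $\F_{\ell^a}$. By the commutator formula, $L(G)$ is the nilradical of a Borel subalgebra over $\F_{\ell^a}$, graded by height. Thus $d=na$, we have $r_j\le(n-1)a$ for $j\ge2$, and $c$ is the height of the highest root. Condition b) holds when $a>c(1+\lceil\log_\ell na\rceil)$. Hence $\ram^t(G)=\rank(G)$ for all $a$ beyond a bound depending only on the type.

For the types $G_2$, $F_4$ and $E_8$ these groups are not semiabelian. Otherwise $G$ would have an abelian normal subgroup not contained in $\Phi(G)$ \cite[Theorem 2.3]{De}, and some nonzero element of $L_1$ would generate an abelian ideal. Over $\bar\F_\ell$, the lines in degree one that generate abelian ideals form a closed set stable under the torus. This set would contain a fixed point, that is, the line of a simple root. The corresponding maximal parabolic subalgebra would have abelian nilradical, so the root would have coefficient $1$ in the highest root. In these three types no simple root does.
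\end{example}

\begin{remark}\label{rem:open}
Two parts of the problem remain open. For $\ell=2$ the injectivity in \eqref{eq:inj} can fail, and we obtain nothing new. For odd $\ell$ we do not reach equality when the rank is small compared with the lower central factors. For example, Theorem~\ref{thm:exact} says nothing about groups of rank $2$. Such groups have too few generators to cancel the uncontrolled factors in Proposition~\ref{prop:extend}. The first of these factors record how a prime behaves with respect to its own conjugates, and so are analogues of the spins studied in \cite{FIMR}.
\end{remark}

\end{document}
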